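\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\journal{}

\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\begin{frontmatter}
\title{\textbf{Almost all uniform hypergraphs are determined by their spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a $k$-uniform hypergraph is the spectrum of its adjacency tensor. For $k=2$, a well-known conjecture of van Dam and Haemers states that almost all graphs are determined by their spectrum. We prove the corresponding statement for every $k\geq3$. More generally, a random $k$-uniform hypergraph with any fixed edge probability is determined by its spectrum with probability tending to one. Moreover, neither multiplicities nor exact values are needed: for almost every $k$-uniform hypergraph on $n$ vertices, the set of eigenvalues is at distance at least $n^{-r}$ from that of every non-isomorphic one on $n$ vertices, where $r$ depends only on $k$. The proof describes the large eigenvalues by signings of the vertices with roots of unity, shows that they are anticoncentrated at arbitrarily small polynomial scales, and recovers the edges with the help of the canonical Ramsey theorem.
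\end{abstract}
\end{frontmatter}

\section{Introduction}

A graph is \emph{determined by its spectrum} if every graph with the same characteristic polynomial is isomorphic to it. A central conjecture of spectral graph theory, going back to van Dam and Haemers \cite{DH,Haemers}, is that almost all graphs have this property. Koval and Kwan \cite{KK} showed that exponentially many graphs do, and Xiang \cite{Xiang} recently showed that almost all graphs are determined by their spectrum together with that of their complement. The conjecture itself is open.

For a $k$-uniform hypergraph, the role of the adjacency matrix is played by the adjacency tensor \cite{CD}, with eigenvalues in the sense of Lim \cite{Lim} and Qi \cite{Qi}. There are good reasons to expect that this spectrum is very informative when $k\geq3$. Chen, van Dam, and Bu \cite{CDB} determined the spectrum of the power hypergraph $G^{(k)}$ of a graph $G$, and it involves the eigenvalues of signed subgraphs of $G$, rather than those of $G$ alone. Such spectra have been used to distinguish cospectral graphs \cite{CSB,FYZ}. The multiplicity of the spectral radius, found in \cite{CDB} for power hypergraphs, is now known for all connected uniform hypergraphs \cite{Zheng}.

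Much less is known about which hypergraphs are determined by their spectrum. This question was taken up by Bu, Zhou, and Wei \cite{BZW}, who showed that complete hypergraphs and some closely related families are. As far as we know, all earlier examples belong to special families. Galuppi, Gesmundo, Turatti, and Venturello \cite{GGTV} proved that only finitely many symmetric tensors share a characteristic polynomial if the dimension is two and the order is at least three, or if both are three. On the other hand, Makowsky and Zhang \cite{MZ} showed that for $k\geq 3$, almost no $k$-uniform hypergraph is determined by its chromatic, independence, or matching polynomial.

Here, we will prove the analogue of the conjecture of van Dam and Haemers for every $k\geq3$: \emph{almost all $k$-uniform hypergraphs are determined by their spectrum}. The same holds for the random hypergraph with any fixed edge probability $p\in(0,1)$. We will also prove a stable version. For almost every $k$-uniform hypergraph $H$ on $n$ vertices, any $k$-uniform hypergraph on $n$ vertices whose set of eigenvalues is within Hausdorff distance $n^{-r}$ of that of $H$ is isomorphic to $H$, where $r=200k(k-1)+1$. Our method needs a nontrivial $(k-1)$-th root of unity, so it says nothing about graphs.

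The idea is as follows. Marking a small set $S$ of vertices with such a root of unity gives an eigenvalue close to the spectral radius. The first, second, and $k$-th differences of this function of $S$ show the degrees, the codegrees, and the edges, and its high differences are very small. The spectrum gives the values of the function, but it does not say which value belongs to which set. We show that in a random hypergraph these values satisfy so few accidental relations that the sets can be recovered.

Some ingredients come from earlier work. Roots of unity index the nonzero eigenvalues of the all-ones tensor \cite{CD2}, and Cooper \cite{Cooper} proposed to treat random hypergraphs as perturbations of that tensor. Using the vertices of highest degree as points of reference goes back to Babai, Erd\H{o}s, and Selkow \cite{BES}. We bound characteristic functions by decoupling, as was done for polynomials by Berkowitz \cite{Berkowitz} and by Kwan and Sauermann \cite{KS}.

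\subsection{Organization of the paper}

Section \ref{sec:prelim} contains notation and standard tools. In Section \ref{sec:signings}, we construct the large eigenvalues of a quasirandom hypergraph (Section \ref{sec:fixed}), estimate their differences (Section \ref{sec:diff}), and match them for two hypergraphs with nearly the same eigenvalues (Section \ref{sec:match}).

Section \ref{sec:anti} is the main probabilistic part, leading to the anticoncentration bound in Proposition \ref{pro:anti}. We use it in Section \ref{sec:typical} to show that almost all hypergraphs are free of certain accidental relations. We call such hypergraphs typical.

In Section \ref{sec:recon}, we show that typical hypergraphs with nearly the same eigenvalues are isomorphic. A counting argument in Section \ref{sec:main} deals with the remaining hypergraphs and gives our main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

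Throughout, $k\geq3$ and $p\in(0,1)$ are fixed, $q=k-1$, and $n$ is sufficiently large. All hypergraphs are simple and $k$-uniform. Asymptotic notation refers to $n\to\infty$, and all estimates are uniform in everything except $k$, $p$, and other quantities that are said to be fixed.

For $x,y\in\mathbb{C}^n$ and $U\subseteq[n]$, we write $x^U=\prod_{i\in U}x_i$ and $\sigma(x)=\sum_ix_i$, and $xy$ is the entrywise product. We denote an all-ones vector by $\one$ and the indicator vector of $U$ by $\one_U$. We often omit the braces around sets with one or two elements.

\subsection{The spectrum of a hypergraph}

Let $H$ be a hypergraph on $[n]$. A number $\lambda\in\mathbb{C}$ is an \emph{eigenvalue} of (the adjacency tensor of) $H$ if the system
\begin{equation}\label{eq:eigen}
\lambda x_i^{q}=\sum_{e\in E(H),\ e\ni i}x^{e\setminus i}\qquad(i\in[n])
\end{equation}
has a nonzero solution $x\in\mathbb{C}^n$. The resultant of this system is the \emph{characteristic polynomial} of $H$, and its roots are precisely the eigenvalues \cite{CD,Qi}. Hypergraphs with the same characteristic polynomial are \emph{cospectral}, and $H$ is \emph{determined by its spectrum} if all hypergraphs cospectral with $H$ are isomorphic to $H$.

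\begin{lem}\cite[Lemma 2.4]{BZW}\label{lem:edges}
Cospectral hypergraphs have the same number of vertices and the same number of edges.
\end{lem}

We let $\delta(H,H')$ be the Hausdorff distance between the sets of eigenvalues of $H$ and $H'$. It is zero if $H$ and $H'$ are cospectral.

\subsection{The degrees of a random hypergraph}

In the random hypergraph $H_k(n,p)$, each $k$-subset of $[n]$ is an edge with probability $p$, independently. For any hypergraph $H$ on $[n]$ and any $k$-set $e$, let $b^H_e=1/p$ if $e$ is an edge and $b^H_e=0$ otherwise. Put
\[
w_e=b^H_e-1,\qquad d(U)=\sum_{e\supseteq U}w_e,\qquad W(x)=\sum_ew_ex^e,
\]
where $e$ runs over $k$-sets. Thus $d(v)$ and $d(u,v)$ are centered degrees and codegrees. We also write $W$ for the symmetric $k$-linear form with $W(x,\ldots,x)=W(x)$. Let
\[
D=\Big(2\,\frac{1-p}{p}\binom{n-1}{q}\log n\Big)^{1/2}.
\]
In $H_k(n,p)$, a sum of $j$ of the variables $w_e$ takes values that are $1/p$ apart, each with probability $O(j^{-1/2})$. If $Y$ is such a sum with $j=(1+o(1))\binom{n-1}{q}$ and $a>0$ is fixed, then the de Moivre--Laplace theorem (see \cite[Chapter 1]{Bollobas}) gives
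\begin{equation}\label{eq:binomial}
\PP(Y\geq aD)=n^{-a^2+o(1)},\qquad \max_{y\geq aD}\PP(Y=y)=n^{-q/2-a^2+o(1)},
\end{equation}
and the same holds for $-Y$.

\begin{lem}\label{lem:quasi}
There are a constant $C_0$ and a sequence $\varepsilon_n\to0$ such that $H_k(n,p)$ has the following properties with probability $1-o(1)$.
\begin{itemize}
\item[\rm(Q1)] $|W(x^{(1)},\ldots,x^{(k)})|\leq C_0\sqrt n\prod_j\|x^{(j)}\|_2$ for all $x^{(1)},\ldots,x^{(k)}\in\mathbb{C}^n$.
\item[\rm(Q2)] $|d(U)|\leq n^{(k-|U|)/2}\log n$ whenever $|U|\leq k$.
\item[\rm(Q3)] All vertices have $|d(v)|\leq(1+\varepsilon_n)D$, and at least $1/\varepsilon_n$ vertices have $d(v)\geq(1-\varepsilon_n)D$.
\end{itemize}
\end{lem}

\begin{proof}
For given unit vectors, the form in (Q1) is $\sum_ec_ew_e$ with $\sum_e|c_e|^2\leq1$. So (Q1) follows from Hoeffding's inequality and a union bound over a $\frac1{2k}$-net of the unit sphere (cf.~\cite[Lemma 3.2]{LB}). Hoeffding's inequality also gives (Q2).

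For fixed $a>1$, \eqref{eq:binomial} shows that with probability $1-o(1)$ we have $|d(v)|\leq aD$ for all $v$. Now fix $0<a<1$ and take a set $X$ of $\lfloor n/\log n\rfloor$ vertices. The sums $\sum_{e\cap X=\{v\}}w_e$, for $v\in X$, are independent, so by \eqref{eq:binomial}, with probability $1-o(1)$, at least $n^{1-a^2-o(1)}$ of them exceed $aD$. The other $O(n^q/\log n)$ terms of $d(v)$ contribute $O(n^{q/2})=o(D)$ for all $v\in X$, again with probability $1-o(1)$ by Hoeffding's inequality. Letting $a$ tend to $1$ slowly gives (Q3).
\end{proof}

We call a hypergraph \emph{quasirandom} if it satisfies (Q1)--(Q3). The \emph{deficit} of a vertex is $h(v)=\max\{0,1-d(v)/D\}$, and that of a set is $h(X)=\sum_{v\in X}h(v)$. In a quasirandom hypergraph,
\begin{equation}\label{eq:deficit}
h(v)=1-d(v)/D+o(1)\leq2+o(1).
\end{equation}

There are few sets with a small deficit, whatever their (fixed) size. We need a version of this fact that leaves some of the randomness unused. Let $X$ be a set of vertices of fixed size, and let $\mathcal{E}$ be a family of $k$-sets with $|\mathcal{E}|\leq\sqrt n$. For $v\in X$, let $d^*(v)$ be the sum of $w_e$ over all $e\notin\mathcal{E}$ with $e\cap X=\{v\}$, and let $h^*(v)=\max\{0,1-d^*(v)/D\}$. By inclusion--exclusion and (Q2), a quasirandom hypergraph has
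\begin{equation}\label{eq:star}
d^*(v)=d(v)+O(n^{(q-1)/2}\log n),\qquad h^*(X)=h(X)+o(1).
\end{equation}

\begin{lem}\label{lem:few}
Let $a>0$ be fixed. In $H_k(n,p)$, we have $\PP(h^*(X)\leq a)\leq n^{-|X|+2a+o(1)}$. Moreover, if $g\in\mathbb{Z}^X$ is nonzero, then
\[
\PP\Big(h^*(X)\leq a\ \text{ and }\ \Big|\sum_{v\in X}g(v)d^*(v)\Big|\leq2n^{q/2-1/3}\Big)\leq n^{-|X|+2a-1/3+o(1)}.
\]
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. The event $h^*(X)\leq a$ is covered by $O(1)$ events of the form ``$h^*(v)\leq a_v$ for all $v\in X$'', where the $a_v$ are positive multiples of $\varepsilon$ with sum at most $a+\varepsilon|X|$. The $d^*(v)$ are independent, and $\PP(h^*(v)\leq a_v)\leq n^{-1+2a_v+o(1)}$. Indeed, this is trivial if $a_v\geq1$, and otherwise it follows from \eqref{eq:binomial} and $(1-a_v)^2\geq1-2a_v$. As $\varepsilon$ is arbitrary, the first bound follows.

For the second, take $v$ with $g(v)\neq0$ and expose $d^*(v)$ last. It has $O(n^{q/2-1/3})$ permitted values, and each has probability at most $n^{-q/2-1+2a_v+o(1)}$.
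\end{proof}

\subsection{Characteristic functions and canonical colorings}

The following decoupling inequality is obtained by applying the Cauchy--Schwarz inequality once for each variable (cf.~\cite[Section 5]{Berkowitz}).

\begin{lem}\label{lem:box}
Let $Y_1,\ldots,Y_m$ be independent random vectors, let $P$ be a real function of them, and let $F_1,\ldots,F_m$ be functions of them such that $|F_l|\leq1$ and $F_l$ does not depend on $Y_l$. If $Y_l^0,Y_l^1$ are independent copies of $Y_l$, then
\[
\big|\EE\,F_1\cdots F_m\exp(\ii P)\big|^{2^m}\leq\EE\exp\Big(\ii\sum_{\omega\in\{0,1\}^m}(-1)^{\omega_1+\cdots+\omega_m}P(Y_1^{\omega_1},\ldots,Y_m^{\omega_m})\Big).
\]
\end{lem}

The next lemma is a variant of Esseen's inequality.

\begin{lem}\label{lem:esseen}
Let $Y$ be a random vector in $\mathbb{R}^j$, with $j$ fixed, and let $Q(\rho)=\sup_x\PP(\|Y-x\|_2\leq\rho)$. Let $0<T_1\leq T_2$. If $|\EE\exp(\ii\,\theta\cdot Y)|\leq\varepsilon$ whenever $T_1\leq\|\theta\|_2\leq T_2$, then
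\[
Q(1/T_2)=O\big((T_1/T_2)^jQ(1/T_1)+\varepsilon\big).
\]
\end{lem}

\begin{proof}
Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on the unit ball. Fix a nonnegative Schwartz function $\psi$ such that $\psi\geq1$ on the unit ball and $\widehat\psi$ is supported in the unit ball. Let $\mu$ be the law of $Y$, and put $\varphi_1(x)=T_1^j\varphi(T_1x)$ and $\psi_2(x)=\psi(T_2x)$. Then $Q(1/T_2)\leq\|\mu*\psi_2\|_\infty$.

The Fourier transform of $\mu*\psi_2-\mu*\varphi_1*\psi_2$ vanishes unless $T_1\leq\|\theta\|_2\leq T_2$, where it is $O(\varepsilon T_2^{-j})$. So this function is $O(\varepsilon)$. Finally, $\|\psi_2\|_1=O(T_2^{-j})$, and tiling $\mathbb{R}^j$ with cubes of diameter $1/T_1$ shows that $\|\mu*\varphi_1\|_\infty=O(T_1^jQ(1/T_1))$.
\end{proof}

Let $T$ be a linearly ordered set. A function $f$ on the $\ell$-subsets of $T$ is \emph{canonical}, with \emph{index set} $P\subseteq[\ell]$, if for all $A=\{a_1<\cdots<a_\ell\}$ and $A'=\{a_1'<\cdots<a_\ell'\}$ we have $f(A)=f(A')$ if and only if $a_j=a_j'$ for all $j\in P$.

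\begin{lem}[Erd\H{o}s and Rado \cite{ER}]\label{lem:ER}
For all $\ell$ and $t$ there is a $t'$ such that every function on the $\ell$-subsets of an ordered set of size $t'$, with arbitrary range, is canonical on some subset of size $t$.
\end{lem}

\section{The large eigenvalues via signings of the vertices}\label{sec:signings}

Our first goal is to attach an eigenvalue to each signing of a few vertices with $q$-th roots of unity. In order to use complex analysis, we allow complex weights on both the vertices and the $k$-sets.

\subsection{A fixed point equation}\label{sec:fixed}

For a vector $b=(b_e)$ of complex weights on the $k$-sets, let
\[
P_i(x)=q!\sum_{e\ni i}b_ex^{e\setminus i},\qquad E_i(x)=P_i(x)-\sigma(x)^q.
\]
Let $\mathcal{Y}=\{y\in\mathbb{C}^n:\|y-\one\|_\infty\leq\frac18\}$, and for $s\in\mathbb{C}^n$ put
\[
\eta(s,b)=n^{-q}\max_{y\in\mathcal{Y}}\max_i|E_i(sy)|.
\]
We call $(s,b)$ \emph{admissible} if $\|s\|_1<2n$, $\re\sigma(s)>n/2$, and $\eta(s,b)<\eta_0$, where $\eta_0>0$ is a sufficiently small constant depending on $k$. The admissible pairs form an open set.

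\begin{lem}\label{lem:fixed}
For admissible $(s,b)$, there is a unique $y\in\mathcal{Y}$ such that
\begin{equation}\label{eq:fixed}
y_i=\big(1+E_i(sy)/\sigma(sy)^q\big)^{1/q}\qquad(i\in[n]),
\end{equation}
with the principal root. It is holomorphic in $(s,b)$, and $\|y-\one\|_\infty=O(\eta(s,b))$. Put $x=sy$, $z=z(s,b)=\sigma(x)$, and $\nu=\sum_is_iy_i^k$. Then $|z|$ and $|\nu|$ lie between $n/4$ and $3n$, and
\begin{equation}\label{eq:deriv}
P_i(x)=z^qy_i^q,\qquad \frac{\partial z}{\partial s_i}=\frac{zy_i^k}{\nu},\qquad\frac{\partial z}{\partial b_e}=\frac{\kappa x^e}{z^{q-1}\nu},\qquad\text{where }\kappa=\frac{k!}{q}.
\end{equation}
\end{lem}

\begin{proof}
For $y\in\mathcal{Y}$ we have $|\sigma(sy)|\geq n/4$. So the right-hand side of \eqref{eq:fixed} defines a holomorphic map that sends $\mathcal{Y}$ into the polydisc of radius $4^q\eta(s,b)$ around $\one$. By Cauchy's estimate along complex lines, it is a $\frac12$-contraction of the polydisc of radius $\frac1{16}$ in the maximum norm. Hence it has a unique fixed point in $\mathcal{Y}$, which is holomorphic in $(s,b)$ as a uniform limit of iterates. The bounds on $z$ and $\nu$ and the first identity in \eqref{eq:deriv} are immediate.

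Let $F(x)=k!\sum_eb_ex^e$. Then $\partial_iF=kP_i$, so $F(x)=\sum_ix_iP_i(x)=z^q\nu$. When we differentiate this identity, the terms $kP_i(x)s_i\,\mathrm{d}y_i$ on the left cancel the terms $kz^qs_iy_i^q\,\mathrm{d}y_i$ on the right. What remains is
\[
qz^{q-1}\nu\,\mathrm{d}z=qz^q\sum_iy_i^k\,\mathrm{d}s_i+k!\sum_ex^e\,\mathrm{d}b_e.\qedhere
\]
\end{proof}

Now let $H$ be quasirandom and let $b=\one+\tau w$ with $0\leq\tau\leq1$. Then
\begin{equation}\label{eq:E}
E_i(x)=\tau q!\,\partial_iW(x)+O\big(|x_i|\|x\|_1^{q-1}+\|x\|_2^2\|x\|_1^{q-2}\big),
\end{equation}
where the error term accounts for the products $x_{j_1}\cdots x_{j_q}$ in $\sigma(x)^q$ for which $i,j_1,\ldots,j_q$ are not distinct. By (Q1), $\partial_iW(x)=O(\sqrt n\|x\|_2^q)$. Because $q\geq2$, it follows that
\begin{equation}\label{eq:Ebound}
E_i(x)=O(n^{q-1/2})\qquad\text{if }\|x\|_\infty\leq2.
\end{equation}
As $E_i$ is a form of degree $q$ with bounded coefficients, we obtain for $\|s\|_\infty\leq1$, $\|u\|_1\leq n$, and any $\beta$ that
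\begin{equation}\label{eq:eta}
\begin{split}
\eta(s+u,\one+\tau w)&=O(n^{-1/2}+n^{-1}\|u\|_1),\\
\eta(s,b^H+\beta)&=O(n^{-1/2}+n^{-q}\|\beta\|_1).
\end{split}
\end{equation}

Let $\zeta=\exp(2\pi\ii/q)$, and note that $\zeta\neq1$. For a set $S$ of vertices of bounded size, let
\[
s_S=\one+(\zeta-1)\one_S,\qquad z(S)=z(s_S,b^H).
\]
For $s=s_S$ we have $x_i^q=y_i^q$, so \eqref{eq:eigen} and \eqref{eq:deriv} show that \emph{$pz(S)^q/q!$ is an eigenvalue of $H$}. Note also that $z(S)=n+O(\sqrt n)$.

\subsection{The differences of the eigenvalues}\label{sec:diff}

For a set function $f$ and disjoint sets $S$ and $U$, let
\[
\Delta_Uf(S)=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}f(S\cup U').
\]

\begin{lem}\label{lem:diff}
Let $R$ be fixed, let $H$ be quasirandom, and let $S$ and $U\neq\emptyset$ be disjoint sets with $|S\cup U|\leq R$.\\
$(a)$ We have $\Delta_Uz(S)=O(n^{1-|U|})$.\\
$(b)$ If $|U|\leq k$, then
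\[
\Delta_Uz(S)=\gamma+\kappa(\zeta-1)^{|U|}n^{-q}\big(d(U)+O(n^{(q-|U|)/2}\log n)\big),
\]
where $\gamma$ depends only on $k$, $n$, $|S|$, and $|U|$.
\end{lem}

\begin{proof}
Let $X=S\cup U$, and let $\mathcal{P}(\rho)$ be the polydisc of vectors $\one+u$ with $\supp u\subseteq X$ and $\|u\|_\infty\leq\rho$. If $f$ is holomorphic on $\mathcal{P}(\rho)$, then the difference $\Delta_U$ of $S\mapsto f(s_S)$ is the integral of the mixed derivative $\partial_Uf$ over a product of segments $[1,\zeta]$. By Cauchy's estimate, it is $O(\rho^{-|U|}\sup|f|)$ if $\rho\geq4$.

By \eqref{eq:eta}, $z(s,b^H)$ is holomorphic and bounded by $3n$ on $\mathcal{P}(\varepsilon n)$, for a small constant $\varepsilon$. This proves $(a)$.

For $(b)$, we claim that
\begin{equation}\label{eq:first}
z(s,b^H)=z(s,\one)+\kappa n^{-q}\big(W(s)+O(n^{q/2}\log n)\big)\qquad\text{for }s\in\mathcal{P}(\sqrt n).
\end{equation}
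First note that $W(\one+u)=\sum_{A\subseteq[n]}d(A)u^A$. So (Q2) implies that on $\mathcal{P}(2\sqrt n)$,
\begin{equation}\label{eq:Wbounds}
W=O(n^{k/2}\log n),\qquad\partial_iW=O(n^{q/2}\log n)\quad\text{for all }i\in[n].
\end{equation}
Let $s\in\mathcal{P}(\sqrt n)$ and $0\leq\tau\leq1$, and let $x,y,z,\nu$ belong to the pair $(s,\one+\tau w)$. By \eqref{eq:eta}, $\|y-\one\|_\infty=O(n^{-1/2})$. Hence $z$ and $\nu$ are $n+O(\sqrt n)$. Moreover, $\|s\|_2=O(\sqrt n)$, so $\|x-s\|_2=O(1)$, and (Q1) gives $\partial_iW(x)=\partial_iW(s)+O(n^{q/2})$. For $i\notin X$, \eqref{eq:E} and \eqref{eq:Wbounds} now give $E_i(x)=O(n^{q-1}\log n)$, and therefore $y_i=1+O(n^{-1}\log n)$.

Let $\tilde x$ agree with $x$ on $X$ and with $\one$ elsewhere. Then $\|x-\tilde x\|_2=O(n^{-1/2}\log n)$, so $W(x)-W(\tilde x)=O(n^{q/2}\log n)$ by (Q1). Also $\|\tilde x-s\|_1=O(1)$, so $W(\tilde x)-W(s)=O(n^{q/2}\log n)$ by \eqref{eq:Wbounds}. Using \eqref{eq:deriv} and \eqref{eq:Wbounds}, we find that
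\[
\frac{\mathrm{d}}{\mathrm{d}\tau}z(s,\one+\tau w)=\frac{\kappa W(x)}{z^{q-1}\nu}=\kappa n^{-q}\big(W(s)+O(n^{q/2}\log n)\big),
\]
and \eqref{eq:first} follows by integration.

We now apply $\Delta_U$ to \eqref{eq:first}. The function $z(s,\one)$ is symmetric in the entries of $s$, and it gives $\gamma$. The error term is holomorphic in $s$, so it gains a factor $O(n^{-|U|/2})$. Finally, $W$ gives $\sum_{A\subseteq S}(\zeta-1)^{|U|+|A|}d(U\cup A)$, where the terms with $A\neq\emptyset$ are $O(n^{(q-|U|)/2}\log n)$ by (Q2).
\end{proof}

\subsection{Hypergraphs with nearly the same eigenvalues}\label{sec:match}

We use primes for the quantities that belong to a second hypergraph $H'$.

\begin{lem}\label{lem:match}
Let $R$ and $r>k$ be fixed, and let $H$ and $H'$ be quasirandom hypergraphs on $[n]$ with $\delta(H,H')\leq2n^{-r}$. Then for every set $X$ with $|X|\leq R$ there is a set $\Phi(X)$ of the same size such that
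\begin{equation}\label{eq:match}
z(\Phi(X))=z'(X)+O(n^{-r}).
\end{equation}
Moreover,
\begin{equation}\label{eq:matchdeg}
\sum_{v\in\Phi(X)}d(v)=\sum_{v\in X}d'(v)+O(n^{(q-1)/2}\log n),\qquad h(\Phi(X))=h'(X)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Since $pz'(X)^q/q!$ is an eigenvalue of $H'$, there is a number $z_*=z'(X)+O(n^{-r})$ such that $pz_*^q/q!$ is an eigenvalue of $H$. Let $x$ be a corresponding eigenvector with $\|x\|_\infty=1$, so that
\[
z_*^qx_i^q=\sigma(x)^q+E_i(x)\qquad(i\in[n]).
\]
Taking $i$ with $|x_i|=1$ and using \eqref{eq:Ebound}, we see that $|\sigma(x)|=(1+o(1))n$. We can thus rescale $x$ so that $\sigma(x)=z_*$, and still have $\|x\|_\infty\leq2$. Let $y_i=(1+E_i(x)/z_*^q)^{1/q}=1+O(n^{-1/2})$ and $s_i=x_i/y_i$. Then $s_i^q=1$ and $\sigma(s)=n+O(\sqrt n)$. So $(s,b^H)$ is admissible and $y$ solves \eqref{eq:fixed}, which means that $z_*=z(s,b^H)$.

Let $j$ be the number of $i$ with $s_i\neq1$. On the segment from $\one$ to $s$, \eqref{eq:deriv} and \eqref{eq:eta} give $\partial z/\partial s_i=1+O(n^{-1/2})$. Hence
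\begin{equation}\label{eq:level}
z(\emptyset)-z_*=\sum_i(1-s_i)+O(jn^{-1/2}),
\end{equation}
and the real part of this is at least $\frac12(1-\re\zeta)j$. For $X=\emptyset$ we obtain $\re z'(\emptyset)\leq\re z(\emptyset)+o(1)$. The reverse inequality holds by symmetry, so $j=0$ in this case, and $z(\emptyset)=z'(\emptyset)+O(n^{-r})$.

For general $X$, the analogue of \eqref{eq:level} for $H'$ and $s_X$ now shows that $z(\emptyset)-z_*=|X|(1-\zeta)+o(1)$. Thus $j=O(1)$, so that $\sum_i(1-s_i)$ lies in a finite set that does not depend on $n$. It must therefore equal $|X|(1-\zeta)$. But $(1-\zeta^a)/(1-\zeta)$ has positive imaginary part for $2\leq a\leq q-1$. Hence all $s_i$ are $1$ or $\zeta$, and $j=|X|$. This proves \eqref{eq:match}.

Finally, write $z(\Phi(X))-z(\emptyset)$ and $z'(X)-z'(\emptyset)$ as telescoping sums of first differences. Then \eqref{eq:matchdeg} follows from Lemma \ref{lem:diff}$(b)$ and \eqref{eq:deficit}.
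\end{proof}

\section{The anticoncentration of the large eigenvalues}\label{sec:anti}

We say that sets $S_1,\ldots,S_N$ \emph{have private vertices} if each $S_j$ contains a vertex $u_j$ that is in none of the other sets. In this section, $N$, $R$, and $m_0\geq2$ are fixed, and $S_1,\ldots,S_N$ are sets of size at most $R$ that have private vertices. We study the distribution of
\[
Z=Z(S_1,\ldots,S_N)=(\re z(S_1),\ldots,\re z(S_N))
\]
in $H_k(n,p)$. The point is that $m$ edges through a common vertex have a joint effect on $Z$ of order exactly $n^{-qm}$. This gives a source of randomness at each of these scales.

Choose a vertex $u_0$ and a set $I$ of $\lceil\log^2n\rceil$ further vertices, called \emph{centers}, all outside $\bigcup_jS_j$. Let $M=\lfloor n^{2/5}\rfloor$. We form a family $\mathcal{E}$ of $k$-sets by taking, for each center $i$,
\begin{itemize}
\item $M$ sets containing $i$ and $u_j$, for each $j=0,1,\ldots,N$, and
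\item sets $e_{i,2},\ldots,e_{i,m_0}$ containing $i$.
\end{itemize}
All unspecified vertices of these sets are new, that is, they lie outside $I\cup\{u_0\}\cup\bigcup_jS_j$ and each is used only once. The sets are distinct because $k\geq3$, and $|\mathcal{E}|\leq\sqrt n$.

We condition on an outcome of $H$ outside $\mathcal{E}$ that has at least one quasirandom completion. By \eqref{eq:eta}, $Z$ is then defined for all completions.

Given $u\in\{u_0,\ldots,u_N\}$ and $2\leq m\leq m_0$, we define $m$ \emph{blocks}. The block $\mathcal{B}_1$ consists of the $M|I|$ members of $\mathcal{E}$ that contain $u$, and $\mathcal{B}_l=\{e_{i,l}:i\in I\}$ for $2\leq l\leq m$.

\begin{lem}\label{lem:taylor}
Let $b^0$ be the weight vector of a completion that has no edges in the blocks. Let $s=s_{S_j}$ for some $j$, and let $f(\beta)=z(s,b^0+\beta)$ for $\beta$ supported on the blocks. Consider the Taylor series of $f$ at $0$.\\
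$(a)$ The series converges absolutely to $f$ for $\|\beta\|_\infty\leq1/p$. For such $\beta$, the absolute values of the terms of degree greater than $m$ that involve all blocks sum to $O(n^{-q(m+1)}M^2|I|^{m+1})$.\\
$(b)$ Let $e_l\in\mathcal{B}_l$ for $l\in[m]$. The coefficient of $\beta_{e_1}\cdots\beta_{e_m}$ is $n^{-qm}(c_ms_u+O(n^{-1/2}))$ if $e_1,\ldots,e_m$ have the same center, and $O(n^{-qm-1/2})$ otherwise. Here $c_m$ is a nonzero real number that depends only on $k$ and $m$.
\end{lem}

\begin{proof}
By \eqref{eq:eta} and \eqref{eq:deriv}, there is a small constant $\varepsilon$ such that on the ball $\|\beta\|_1\leq\rho=\varepsilon n^q$, the function $f$ is holomorphic and has partial derivatives $O(n^{-q})$. So $f-f(0)=O(1)$ there. Let $\mu$ be a multi-index of degree $a\geq1$. Cauchy's estimate with radii $\mu_e\rho/a$ shows that the coefficient of $\beta^\mu$ is
\[
O\Big(\rho^{-a}\frac{a^a}{\prod_e\mu_e^{\mu_e}}\Big)=O\Big(\Big(\frac3\rho\Big)^a\frac{a!}{\prod_e\mu_e!}\Big),
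\]
uniformly in $\mu$. The blocks contain at most $2M|I|$ sets in total, which gives the convergence. The sum of the multinomial coefficients over those $\mu$ of degree $a$ that involve all blocks is the number of words of length $a$ that use every block. This is at most $a^mM|I|^m(2M|I|)^{a-m}$. Summing over $a>m$ gives $(a)$.

For $(b)$, let $\beta$ lie in the same ball and vanish on $\mathcal{B}_1$, and write $\xi_e=q!n^{-q}\beta_e$. Since $\eta(s,b^0)=O(n^{-1/2})$, \eqref{eq:fixed} gives $|y_v-1|=O(n^{-1/2}+\sum_{e\ni v}|\xi_e|)$. Hence $\|y-\one\|_1=O(\sqrt n)$, and both $z$ and $\nu$ are $n+O(\sqrt n)$. As $s$ equals $1$ on the members of $\mathcal{B}_2,\ldots,\mathcal{B}_m$, the vector $y$ satisfies the system
\begin{equation}\label{eq:limit}
\hat y_v=\Big(1+\sum_{e\ni v}\xi_e\hat y^{e\setminus v}\Big)^{1/q}\qquad(v\in[n])
\end{equation}
up to errors $O(n^{-1/2})$. For small $\varepsilon$, the right-hand side is a $\frac12$-contraction as in Lemma \ref{lem:fixed}. So \eqref{eq:limit} has a solution $\hat y$ that is holomorphic in $\xi$, and $\|y-\hat y\|_\infty=O(n^{-1/2})$.

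Let $i$ be the center of $e_1$. We have $\hat y_v=1$ for all other $v\in e_1$, so \eqref{eq:deriv} gives
\[
\frac{\partial f}{\partial\beta_{e_1}}=\kappa n^{-q}\big(s_u\hat y_i+O(n^{-1/2})\big).
\]
The error term is holomorphic in $\xi$ on a ball of constant radius, so its coefficient of $\xi_{e_2}\cdots\xi_{e_m}$ is $O(n^{-1/2})$.

It remains to find this coefficient for $\hat y_i$. The system \eqref{eq:limit} splits according to the centers, so the coefficient is zero unless $e_l=e_{i,l}$ for all $l\geq2$. In that case, $\hat y_v-1$ is divisible by $\xi_{e_l}$ for $v\in e_l\setminus i$. Thus, modulo the squares of the variables, $\hat y_i$ equals $(1+\xi_{e_2}+\cdots+\xi_{e_m})^{1/q}$. This proves $(b)$, with
\[
c_m=\kappa\,(q!)^{m-1}\prod_{a=0}^{m-2}\Big(\frac1q-a\Big),
\]
which is nonzero because $q\geq2$.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $2\leq m\leq m_0$, and let $\theta\in\mathbb{R}^N$ with $n^{qm-1/6}\leq\|\theta\|_2\leq n^{qm-1/12}$. Then
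\[
|\EE\exp(\ii\,\theta\cdot Z)|\leq\exp(-\Omega(\log^2n)),
\]
where the expectation is over the edges in $\mathcal{E}$.
\end{lem}

\begin{proof}
For a vertex $u$, let $a(u)=\sum_j\theta_j\re(s_{S_j})_u$. Then $a(u_j)-a(u_0)=(\re\zeta-1)\theta_j$ for $j\in[N]$. So we can choose $u\in\{u_0,\ldots,u_N\}$ such that $|a(u)|=\Theta(\|\theta\|_2)$. We use the blocks that belong to $u$ and $m$, and condition on all $k$-sets outside these blocks.

Let $\chi_e$ be the indicator variable of the event that $e$ is an edge, and let $Y_{i,l}$ be the number of edges in $\mathcal{B}_l$ with center $i$. Substituting $\beta_e=\chi_e/p$ in Lemma \ref{lem:taylor}, we obtain
\[
\theta\cdot Z=\alpha\sum_{i\in I}Y_{i,1}\cdots Y_{i,m}+\sum_{l=1}^mG_l+\Xi,\qquad\alpha=c_mp^{-m}n^{-qm}a(u).
\]
Here $G_l$ is real and does not depend on the block $\mathcal{B}_l$, and $\Xi$ is a power series in the $\chi_e$ in which the absolute values of the coefficients sum to
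\[
O\big(\|\theta\|_2\,(n^{-qm-1/2}M|I|^m+n^{-q(m+1)}M^2|I|^{m+1})\big)=o(1).
\]
The corresponding sum for the power series $\exp(\ii\Xi)$ is therefore at most $2$. Each monomial in the $\chi_e$ is a product of functions that are bounded by $1$ and depend on only one block. Since $m\geq2$, these factors and the $\exp(\ii G_l)$ can be absorbed in the functions $F_l$ of Lemma \ref{lem:box}. Applying that lemma for each monomial, we get
\[
|\EE\exp(\ii\,\theta\cdot Z)|\leq2\Big(\prod_{i\in I}\EE\exp\Big(\ii\alpha\prod_{l=1}^m(Y^0_{i,l}-Y^1_{i,l})\Big)\Big)^{2^{-m}}.
\]
The product of $Y^0_{i,l}-Y^1_{i,l}$ over $l\geq2$ is $\pm1$ with probability $p_0=(2p(1-p))^{m-1}$, and it is $0$ otherwise. So the factor for each center equals
\[
1-p_0+p_0|1-p+p\exp(\ii\alpha)|^{2M}.
\]
Because $\alpha=o(1)$ and $\alpha^2M=\Omega(n^{2/5-1/3})$, this is $1-p_0+o(1)$. As $|I|\geq\log^2n$, the result follows.
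\end{proof}

\begin{pro}\label{pro:anti}
Let $L$ be a subspace of $\mathbb{R}^N$ of codimension $j\geq1$. Given any outcome of $H=H_k(n,p)$ outside $\mathcal{E}$, the probability that $H$ is quasirandom and $\dist(Z,L)\leq n^{-qm_0}$ is $O(n^{-(m_0-1)j/12})$.
\end{pro}

\begin{proof}
We may assume that there is a quasirandom completion. We apply Lemma \ref{lem:esseen} to the orthogonal projection of $Z$ onto $L^\perp$, whose characteristic function is the restriction of that of $Z$. By Lemma \ref{lem:fourier} and the monotonicity of $Q$,
\[
Q(n^{-qm})\leq Q(n^{-qm+1/12})=O\big(n^{-j/12}Q(n^{-q(m-1)})\big)+\exp(-\Omega(\log^2n))
\]
for $2\leq m\leq m_0$. Starting from $Q(n^{-q})\leq1$, we obtain the claim.
\end{proof}

\section{Typical hypergraphs}\label{sec:typical}

We now fix our constants, which depend only on $k$. Let
\[
m_0=200k,\quad r=qm_0+1,\quad\ell_0=90kr,\quad R=\ell_0+r+k,\quad K=100kR.
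\]
Choose an integer $t\geq4R+K$ so large that $\lfloor t/R\rfloor^{r+1}>2R(t+1)^r$, and let $N_0=2(t+1)^r$. A vector $g\in\mathbb{Z}^n$ is \emph{short} if $\|g\|_1\leq4kR$. We call a hypergraph on $[n]$ \emph{typical} if it is quasirandom and has the following properties.
\begin{itemize}
\item[(T1)] If $g$ is short, $h(\supp g)\leq\frac1{10}$, and $|\sum_vg(v)d(v)|\leq n^{q/2-1/3}$, then $g=0$.
\item[(T2)] Let $C$ be a set of $K$ vertices with $h(C)\leq1$. If $g$ is short, vanishes on $C$, and satisfies
\[
\Big|\sum_{v\notin C}g(v)\big(d(v,c)-d(v,\tilde c)\big)\Big|\leq n^{(q-1)/2-1/3}\qquad\text{for all }c,\tilde c\in C,
\]
then $g=0$.
\item[(T3)] Let $1\leq N\leq N_0$, and let $S_1,\ldots,S_N$ have private vertices, with $|S_j|\leq R$ and $h(S_j)\leq3k$ for all $j$. If $L\subseteq\mathbb{R}^N$ is spanned by at most $N/2$ vectors from $\{0,1\}^N$, then $\dist(Z(S_1,\ldots,S_N),L)>n^{1-r}$.
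\end{itemize}
Note that being typical is invariant under isomorphism. In (T3), it is essential that the precision $r$ depends on the bound $3k$ for the deficits and not on the sizes of the sets, which may be much larger than $r$.

\begin{pro}\label{pro:typical}
The hypergraph $H_k(n,p)$ is typical with probability $1-o(1)$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:quasi}, it suffices to bound the probability that $H$ is quasirandom and violates one of (T1)--(T3). In each case, a violation involves a set $X$ of vertices of bounded size, and there are $O(1)$ choices for the other data once $X$ is given. So it suffices to show that each given violation has probability $o(n^{-|X|})$.

For (T1), let $X=\supp g$ and $\mathcal{E}=\emptyset$. By \eqref{eq:star} and Lemma \ref{lem:few} with $a=\frac18$, the probability is at most $n^{-|X|+1/4-1/3+o(1)}$.

For (T2), let $X=C\cup\supp g$ and $\mathcal{E}=\emptyset$. By \eqref{eq:deficit} and \eqref{eq:star}, a violation implies that $h^*(X)\leq12kR$, which has probability at most $n^{-|X|+24kR+o(1)}$. Choose $v_0\in\supp g$ and $\tilde c\in C$. For $c\in C\setminus\tilde c$, let $Y_c$ be the sum of the $\Theta(n^{q-1})$ variables $w_e$ with $e\cap X=\{v_0,c\}$. Condition on all variables that occur in none of these sums. This determines $h^*(X)$, and the inequality for $c,\tilde c$ confines $Y_c$ to an interval of length at most $2n^{(q-1)/2-1/3}$. The $Y_c$ are independent, so we gain a factor $O(n^{-(K-1)/3})$. This suffices because $(K-1)/3>24kR$.

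For (T3), let $X=\bigcup_jS_j$ and let $\mathcal{E}$ be as in Section \ref{sec:anti}. A violation implies that $h^*(X)\leq3kN+1$. This event is determined outside $\mathcal{E}$, and has probability at most $n^{-|X|+6kN+2+o(1)}$. As $L$ has codimension at least $N/2$, Proposition \ref{pro:anti} gives a further factor $O(n^{-(m_0-1)N/24})=O(n^{-8kN})$, and $8kN>6kN+2$.
\end{proof}

\section{The reconstruction of a typical hypergraph from its eigenvalues}\label{sec:recon}

In this section, $H$ and $H'$ are typical hypergraphs on $[n]$ with $\delta(H,H')\leq2n^{-r}$. We fix a map $\Phi$ as in Lemma \ref{lem:match}, and define $\pi:[n]\to[n]$ by $\Phi(\{v\})=\{\pi(v)\}$. Our goal is to show that $\pi$ is an isomorphism from $H'$ to $H$.

\subsection{The vertices of highest degree}

Let $T$ be the set of vertices with $h'(v)\leq\varepsilon_n$, with the order inherited from $[n]$. By (Q3), its size tends to infinity, and by \eqref{eq:matchdeg}, $h(\pi(c))=o(1)$ for $c\in T$.

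\begin{lem}\label{lem:top}
For distinct $a,c\in T$, we have $\pi(a)\neq\pi(c)$ and
\[
d(\pi(a),\pi(c))=d'(a,c)+O(n^{(q-2)/2}\log n).
\]
\end{lem}

\begin{proof}
By \eqref{eq:matchdeg}, the vector $\one_{\Phi(\{a,c\})}-\one_{\pi(a)}-\one_{\pi(c)}$ satisfies the conditions of (T1), so it is zero. Thus $\pi(a)\neq\pi(c)$ and $\Phi(\{a,c\})=\{\pi(a),\pi(c)\}$. Now compare the second differences at $\emptyset$, using \eqref{eq:match} and Lemma \ref{lem:diff}$(b)$.
\end{proof}

\subsection{Adding arbitrary vertices}

Let $e$ be any $k$-subset of $[n]$. Let $B\subseteq e$ and $\ell_0\leq\ell\leq\ell_0+r$. For an $\ell$-subset $A$ of $T\setminus e$, we have
\begin{equation}\label{eq:3k}
h(\Phi(A\cup B))\leq2k+o(1)\leq3k
\end{equation}
by \eqref{eq:deficit} and \eqref{eq:matchdeg}. We consider the following functions of $A$:
\begin{itemize}
\item the elements $v^B_1(A)<\cdots<v^B_{\ell+|B|}(A)$ of $\Phi(A\cup B)$;
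\item the vector $g_B(A)=\one_{\Phi(A\cup B)}-\one_{\pi(A)}$;
\item the family $\mathcal{L}_B(A)$ of all $I\subseteq[\ell+|B|]$ with $\sum_{i\in I}h(v_i^B(A))\leq\frac1{30}$.
\end{itemize}
The number of these functions is bounded, and so is the number of values of $\mathcal{L}_B$. By repeated use of Lemma \ref{lem:ER} and Ramsey's theorem, there is a set $T_e\subseteq T\setminus e$ of size $t$ on which, for all $B$ and $\ell$, the functions $v_i^B$ and $g_B$ are canonical and $\mathcal{L}_B$ is constant. From now on, $A$ denotes a subset of $T_e$.

\begin{lem}\label{lem:position}
For all $B$ and $\ell$ as above, there is a position $j\in[\ell]$ such that $g_B(A)=g_B(\tilde A)$ whenever the $\ell$-sets $A$ and $\tilde A$, listed in increasing order, differ only in position $j$.
\end{lem}

\begin{proof}
Let $P_i$ be the index set of $v_i^B$. We first show that $|P_i|\leq r$ for all $i$. Suppose not. Split $T_e$ into $\ell$ intervals of size at least $\lfloor t/R\rfloor$, and let $A$ have one element in each. Then we see that some $v_i^B$ takes at least $\lfloor t/R\rfloor^{r+1}>RN_0$ values. So the sets $\Phi(A\cup B)$ with $|A|=\ell$ cover more than $RN_0$ vertices. A minimal subfamily with the same union has private vertices and more than $N_0$ members. Take $N_0$ of them, say $S_a=\Phi(A_a\cup B)$ for $a\in[N_0]$. By \eqref{eq:match} and Lemma \ref{lem:diff}$(a)$,
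\[
z(S_a)=\sum_{U\subseteq A_a}\Delta_Uz'(B)+O(n^{-r})=\sum_{U\subseteq A_a,\ |U|\leq r}\Delta_Uz'(B)+O(n^{-r}).
\]
Hence $Z(S_1,\ldots,S_{N_0})$ is within $O(n^{-r})$ of the span of the indicator vectors of the sets $\{a:U\subseteq A_a\}$, where $U\subseteq T_e$ and $|U|\leq r$. There are at most $(t+1)^r=N_0/2$ such $U$. In view of \eqref{eq:3k}, this contradicts (T3).

Now take any $\ell$-set $A$. By \eqref{eq:3k},
\[
\sum_{j=1}^{\ell}\ \sum_{i:\,j\in P_i}h(v_i^B(A))\leq3kr.
\]
So there is a $j$ for which the inner sum is at most $3kr/\ell_0=\frac1{30}$. Because $\mathcal{L}_B$ is constant, the same $j$ works for every $A$.

Let $A$ and $\tilde A$ differ only in position $j$, where they have elements $c$ and $\tilde c$. If $j\notin P_i$, then $v_i^B(A)=v_i^B(\tilde A)$. So the support of the short vector
\[
g=g_B(A)-g_B(\tilde A)=\one_{\Phi(A\cup B)}-\one_{\Phi(\tilde A\cup B)}-\one_{\pi(c)}+\one_{\pi(\tilde c)}
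\]
has deficit at most $\frac2{30}+o(1)$. By \eqref{eq:matchdeg}, $\sum_vg(v)d(v)=O(n^{(q-1)/2}\log n)$. Thus $g=0$ by (T1).
\end{proof}

Varying this one position allows us to read off codegrees, and these determine the whole vector $g_B(A)$.

\begin{lem}\label{lem:constant}
For every $B\subseteq e$, there is a set $\Psi(B)$ of size $|B|$, disjoint from $\pi(T_e)$, such that
\[
\Phi(A\cup B)=\pi(A)\cup\Psi(B)\qquad\text{whenever }\ell_0\leq|A|\leq\ell_0+r.
\]
Moreover, $\Psi(B)$ is the disjoint union of the sets $\Psi(\{v\})$ with $v\in B$.
\end{lem}

\begin{proof}
Let $C$ be an interval of $K$ elements of $T_e$ that has at least $2R$ elements of $T_e$ on either side. Given $B$ and $\ell$, let $j$ be as in Lemma \ref{lem:position}, and let $J\subseteq T_e$ consist of $j-1$ elements below $C$ and $\ell-j$ elements above $C$. Then $g=g_B(J\cup c)$ is the same for all $c\in C$. The vector $g+\one_{\pi(J)}+\one_{\pi(c)}$ is the indicator vector of $\Phi(J\cup B\cup c)$ for each $c\in C$. As $\pi$ is injective on $C$, it follows that $g+\one_{\pi(J)}=\one_F$ for a set $F$ that is disjoint from $\pi(C)$. So $\Phi(J\cup B\cup c)=F\cup\pi(c)$, and $g$ vanishes on $\pi(C)$.

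Let $F_{<v}$ be the set of elements of $F$ that are less than $v$. Then
\[
z(F\cup\pi(c))-z(F)-z(\pi(c))+z(\emptyset)=\sum_{v\in F}\Delta_{\{v,\pi(c)\}}z(F_{<v}).
\]
We subtract the same identity for $z'$, $J\cup B$, and $c$. By \eqref{eq:match}, the left-hand side becomes $z'(J\cup B)-z(F)+O(n^{-r})$, whose main term does not depend on $c$. On the right-hand side we use Lemma \ref{lem:diff}$(b)$. The terms $\gamma$ cancel because $|F|=|J\cup B|$. We find that
\[
\sum_{v\in F}d(v,\pi(c))-\sum_{v\in J\cup B}d'(v,c)
\]
is independent of $c\in C$ up to $O(n^{(q-2)/2}\log n)$. Applying Lemma \ref{lem:top} to the terms with $v\in J$, we conclude that for all $c,\tilde c\in C$,
\begin{equation}\label{eq:codeg}
\begin{split}
\sum_{v\notin\pi(C)}g(v)&\big(d(v,\pi(c))-d(v,\pi(\tilde c))\big)\\
&=\sum_{v\in B}\big(d'(v,c)-d'(v,\tilde c)\big)+O(n^{(q-2)/2}\log n).
\end{split}
\end{equation}

The sum on the right does not depend on $J$ or $\ell$, and $\|g\|_1\leq2R$. So (T2), applied to $\pi(C)$ and the difference of two such vectors $g$, shows that $g$ depends only on $B$. We denote it by $g^B$. The sum on the right is also additive in $B$. As $g^B-\sum_{v\in B}g^{\{v\}}$ is short, (T2) gives $g^B=\sum_{v\in B}g^{\{v\}}$.

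For each $\ell$, there are two disjoint sets of the form $J\cup c$, and the canonical function $g_B$ takes the value $g^B$ on both. Its index set is therefore empty, and $g_B(A)=g^B$ for all $\ell$-sets $A$. Thus $g^B+\one_{\pi(A)}$ is an indicator vector for all such $A$. Since we can choose $A$ to contain or to avoid any given element of $T_e$, it follows that $g^B$ is the indicator vector of a set $\Psi(B)$ that is disjoint from $\pi(T_e)$.
\end{proof}

\subsection{The edges}

\begin{pro}\label{pro:recon}
Let $H$ and $H'$ be typical hypergraphs on $[n]$, with $n$ sufficiently large. If $\delta(H,H')\leq2n^{-r}$, then $H$ and $H'$ are isomorphic.
\end{pro}

\begin{proof}
Let $e$ be a $k$-set and let $B\subseteq e$. For $A\subseteq T_e$ with $|A|\leq\ell_0+r$, put
\[
f(A)=z'(A\cup B)-z(\pi(A)\cup\Psi(B)).
\]
We claim that $f(A)=O(n^{-r})$. For $|A|\geq\ell_0$, this follows from Lemma \ref{lem:constant} and \eqref{eq:match}. If $|A|<\ell_0$, take a set $U\subseteq T_e\setminus A$ of size $r+1$. By Lemma \ref{lem:diff}$(a)$, $\Delta_Uf(A)=O(n^{-r})$, and all terms of this difference other than $\pm f(A)$ are values of $f$ at larger sets. So the claim follows by downward induction on $|A|$. In particular,
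\begin{equation}\label{eq:down}
z'(B)=z(\Psi(B))+O(n^{-r})\qquad\text{for all }B\subseteq e.
\end{equation}

Let $v\in e$. By \eqref{eq:match} and \eqref{eq:down}, the values of $z$ at the singletons $\Psi(\{v\})$ and $\{\pi(v)\}$ differ by $O(n^{-r})$. These singletons are then equal, for otherwise they would violate (T3) with $N=2$ and $L$ spanned by $(1,1)$. By Lemma \ref{lem:constant}, $\pi$ is therefore injective on $e$, and $\Psi(B)=\pi(B)$ for all $B\subseteq e$.

Now \eqref{eq:down} gives $\Delta_ez'(\emptyset)=\Delta_{\pi(e)}z(\emptyset)+O(n^{-r})$. By Lemma \ref{lem:diff}$(b)$ with $|U|=k$, this means that
\[
w'_e=w_{\pi(e)}+O(n^{-1/2}\log n).
\]
Both $w'_e$ and $w_{\pi(e)}$ are $-1$ or $1/p-1$, so they are equal. As $e$ was arbitrary, $\pi$ is a permutation, and $e$ is an edge of $H'$ if and only if $\pi(e)$ is an edge of $H$.
\end{proof}

\section{The hypergraphs that are determined by their spectrum}\label{sec:main}

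It remains to account for cospectral hypergraphs that are not typical. For this we use a standard fact about automorphisms.

\begin{lem}\label{lem:aut}
We have $\EE|\Aut H_k(n,p)|=1+o(1)$.
\end{lem}

\begin{proof}
A permutation that moves $j$ vertices moves at least $\frac jk\binom{n-2}{q}$ of the $k$-sets, since it moves every $k$-set that contains a vertex but not its image. The moved sets lie in orbits of size at least two, so the permutation is an automorphism with probability $\exp(-\Omega(jn^q))$. There are at most $n^j$ such permutations, and the sum over $j\geq2$ is $o(1)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k\geq3$.\\
$(a)$ For every fixed $p\in(0,1)$, the random hypergraph $H_k(n,p)$ is determined by its spectrum with probability $1-o(1)$.\\
$(b)$ Let $r=200k(k-1)+1$. With probability $1-o(1)$, the random hypergraph $H=H_k(n,\frac12)$ satisfies $\delta(H,H')>n^{-r}$ for every $k$-uniform hypergraph $H'$ on $n$ vertices that is not isomorphic to $H$.
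\end{thm}

\begin{proof}
We call two non-isomorphic hypergraphs on $[n]$ \emph{mates} if they are cospectral (for $(a)$), or if their distance $\delta$ is at most $n^{-r}$ (for $(b)$). By Lemma \ref{lem:edges}, it is no restriction in $(a)$ to consider only hypergraphs on $[n]$. Let $\PP(H')$ be the probability of the labeled hypergraph $H'$. Mates have the same probability: in $(a)$ because they have the same number of edges, and in $(b)$ because $p=\frac12$.

By Proposition \ref{pro:recon}, a mate $H'$ of a typical hypergraph is not typical. By the same proposition and the triangle inequality, all typical mates of a given $H'$ are isomorphic to each other. Their total probability is thus at most $n!\,\PP(H')$, which is $|\Aut H'|$ times the probability of the isomorphism class of $H'$. We sum over the isomorphism classes that are not typical. The probability that $H=H_k(n,p)$ is typical and has a mate is then at most
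\[
\sum_{H'\text{ not typical}}|\Aut H'|\,\PP(H')\leq\PP(H\text{ is not typical})+\EE\big(|\Aut H|-1\big),
\]
where the sum is over labeled hypergraphs. By Proposition \ref{pro:typical} and Lemma \ref{lem:aut}, this is $o(1)$. Thus, with probability $1-o(1)$, $H$ is typical and has no mate.
\end{proof}

The number of isomorphism classes with a given property is the sum of $|\Aut H|/n!$ over the labeled hypergraphs $H$ with that property. So Lemma \ref{lem:aut} and Theorem \ref{thm:main}, with $p=\frac12$, also give the unlabeled version.

\begin{cor}
Let $k\geq3$. There are $(1+o(1))2^{\binom nk}/n!$ isomorphism classes of $k$-uniform hypergraphs on $n$ vertices, and the fraction of them that are determined by their spectrum tends to $1$ as $n\to\infty$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BES}
L.~Babai, P.~Erd\H{o}s, and S.M.~Selkow.
\newblock Random graph isomorphism.
\newblock {\em SIAM Journal on Computing}, 9:628--635, 1980.

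\bibitem{Berkowitz}
R.~Berkowitz.
\newblock A local limit theorem for cliques in $G(n,p)$.
\newblock arXiv:1811.03527, 2018.

\bibitem{Bollobas}
B.~Bollob\'as.
\newblock {\em Random Graphs}, second edition.
\newblock Cambridge University Press, 2001.

\bibitem{BZW}
C.~Bu, J.~Zhou, and Y.~Wei.
\newblock E-cospectral hypergraphs and some hypergraphs determined by their spectra.
\newblock {\em Linear Algebra and its Applications}, 459:397--403, 2014.

\bibitem{CDB}
L.~Chen, E.R.~van Dam, and C.~Bu.
\newblock Spectra of power hypergraphs and signed graphs via parity-closed walks.
\newblock {\em Journal of Combinatorial Theory, Series A}, 207:105909, 2024.

\bibitem{CSB}
L.~Chen, L.~Sun, and C.~Bu.
\newblock High-ordered spectral characterizations of graphs.
\newblock arXiv:2111.03877, 2021.

\bibitem{Cooper}
J.~Cooper.
\newblock Adjacency spectra of random and complete hypergraphs.
\newblock {\em Linear Algebra and its Applications}, 596:184--202, 2020.

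\bibitem{CD}
J.~Cooper and A.~Dutle.
\newblock Spectra of uniform hypergraphs.
\newblock {\em Linear Algebra and its Applications}, 436:3268--3292, 2012.

\bibitem{CD2}
J.~Cooper and A.~Dutle.
\newblock Computing hypermatrix spectra with the Poisson product formula.
\newblock {\em Linear and Multilinear Algebra}, 63:956--970, 2015.

\bibitem{DH}
E.R.~van Dam and W.H.~Haemers.
\newblock Which graphs are determined by their spectrum?
\newblock {\em Linear Algebra and its Applications}, 373:241--272, 2003.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
\newblock A combinatorial theorem.
\newblock {\em Journal of the London Mathematical Society}, 25:249--255, 1950.

\bibitem{FYZ}
Y.-Z.~Fan, H.-X.~Yang, and J.~Zheng.
\newblock High-ordered spectral characterization of unicyclic graphs.
\newblock arXiv:2208.13204, 2022.

\bibitem{GGTV}
F.~Galuppi, F.~Gesmundo, E.T.~Turatti, and L.~Venturello.
\newblock Characteristic polynomials and eigenvalues of tensors.
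\newblock arXiv:2308.10957, 2023.

\bibitem{Haemers}
W.H.~Haemers.
\newblock Are almost all graphs determined by their spectrum?
\newblock {\em Notices of the South African Mathematical Society}, 47:42--45, 2016.

\bibitem{KK}
I.~Koval and M.~Kwan.
\newblock Exponentially many graphs are determined by their spectrum.
\newblock {\em The Quarterly Journal of Mathematics}, 75:869--899, 2024.

\bibitem{KS}
M.~Kwan and L.~Sauermann.
\newblock An algebraic inverse theorem for the quadratic Littlewood--Offord problem, and an application to Ramsey graphs.
\newblock arXiv:1909.02089, 2019.

\bibitem{Lim}
L.-H.~Lim.
\newblock Singular values and eigenvalues of tensors: a variational approach.
\newblock In {\em 1st IEEE International Workshop on Computational Advances in Multi-Sensor Adaptive Processing}, pages 129--132, 2005.

\bibitem{LB}
C.~Liu and C.~Bu.
\newblock Spectra of centered adjacency tensors of Erd\H{o}s--R\'enyi random uniform hypergraphs.
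\newblock arXiv:2612.12644, 2026.

\bibitem{MZ}
J.A.~Makowsky and R.X.~Zhang.
\newblock On $P$-unique hypergraphs.
\newblock {\em Australasian Journal of Combinatorics}, 73:456--465, 2019.

\bibitem{Qi}
L.~Qi.
\newblock Eigenvalues of a real supersymmetric tensor.
\newblock {\em Journal of Symbolic Computation}, 40:1302--1324, 2005.

\bibitem{Xiang}
Z.~Xiang.
\newblock Almost all graphs are determined by their generalized spectrum.
\newblock arXiv:2610.11047, 2026.

\bibitem{Zheng}
Y.-N.~Zheng.
\newblock On two conjectures in spectral hypergraph theory.
\newblock arXiv:2601.04514, 2026.

\end{thebibliography}
\end{document}
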